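\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{prodthm}{Productivity Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\Pmax}{\mathbb{P}_{\max}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\BMM}{\mathsf{BMM}}
\newcommand{\NS}{\mathsf{NS}}
\newcommand{\MMc}{\mathsf{MM}^{*,++}_{\mathfrak{c}}}
\newcommand{\HC}{\mathrm{HC}}
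\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Iter}{\mathrm{It}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\ran}{\mathrm{ran}}

\title{Martin's Maximum${}^{*,++}_{\mathfrak{c}}$ in $\Pmax$ extensions
without mice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schindler and Yasuda showed that $\MMc$ can be forced with $\Pmax$ over strong
models of determinacy in which all sets of reals are universally Baire. Their
proof rests on capturing sets of reals by hybrid mice. We give a short proof
that uses neither mice nor iteration strategies: the closure operator that the
argument needs comes from Martin's cone theorem. We also show that their
productivity hypothesis is redundant, which answers a question of theirs.
\end{abstract}

\section{Introduction}

Forcing over models of determinacy has been a source of consequences of
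Martin's Maximum since Steel and Van Wesep \cite{SVW} used it to make the
nonstationary ideal on $\omega_1$ saturated. With the partial order $\Pmax$,
Woodin obtained in this way both $\MM^{++}(\mathfrak{c})$
\cite[Theorem 9.39]{Wo} and $\BMM^{++}$ \cite[Theorem 10.99]{Wo}. Axioms of
this kind say that a $\Sigma_1$ property of a structure reflects to a structure
of size $\aleph_1$ if it can be forced without destroying stationary subsets of
$\omega_1$. Asper\'o and Schindler \cite{AS} and Schindler \cite{Sch} proposed
to require only that the property be \emph{honestly consistent}, that is, true
in suitable models closed under any prescribed universally Baire function. For
structures of size at most the continuum this gives the axiom $\MMc$, which
implies both of the axioms forced by Woodin. Schindler and Yasuda
\cite[Main Theorem 1]{SY} showed that it too holds in a $\Pmax$ extension. We
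give a simpler proof of their theorem, in the following form.

\begin{mainthm}
Let $\Gamma$ be a boldface pointclass and $F$ a class predicate, and write
$V=L^F(\Gamma,\R)$. Assume that
\begin{enumerate}
\item $\Gamma$ is the collection of all sets of reals in $V$,
\item $V\models\ZF+\AD^++\AD_\R+{}$``$\Theta$ is regular'', and
\item in $V$, all sets of reals are universally Baire.
\end{enumerate}
If $G*H$ is $V$-generic for $\Pmax*\Add(\omega_3,1)$, then
\[ V[G][H]\models\ZFC+\MMc. \]
\end{mainthm}

As in the proof in \cite{SY}, the poset $\Add(\omega_3,1)$ is computed in
$V[G]$. The statement in \cite{SY} has a fourth hypothesis, namely that the
class $\Gamma^\infty$ of universally Baire sets is \emph{productive} in $V$
(Definition \ref{def:prod}). Schindler and Yasuda asked whether this follows
from (2) and (3), and Larson, Sargsyan and Wilson \cite[Remark 9.6]{LSW}
conjectured that it follows from $\AD^+$ and (3). In fact (3) alone suffices.

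\begin{prodthm}
Assume $\ZF$. If all sets of reals are universally Baire, then $\Gamma^\infty$
is productive.
\end{prodthm}

Our proof of the Main Theorem keeps the outline of \cite{SY}, which goes back
to Woodin's arguments for $\Pi_2$ maximality. A witness supplied by honest
consistency is placed inside a $\Pmax$ condition whose iterations respect a
given set of reals $A$. The difficulty is to find a universally Baire function
such that, for models closed under it, this can be done without collapsing
their $\omega_1$ or destroying their stationary sets. In \cite{SY} the function
is $X\mapsto M_2^{\#,\Sigma}(X)$, where $\Sigma$ is the strategy of a hybrid
mouse capturing $A$. Its construction goes through self-justifying systems,
$\Gamma$-Woodin models and capturing theorems of Sargsyan, and the condition is
then provided by \cite[Theorem 3.14]{Sch}. We replace all of this by the
function
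\[ (x,\alpha)\ \longmapsto\ \text{the value of }
\Pow(\alpha)\cap\HOD^{L[U,x,y]}_{U,x}\text{ on a Turing cone of reals }y, \]
where $U$ is a tree projecting to the complement of $A$. A model closed under
this function already contains every subset of its $\omega_1$ that lies in this
$\HOD$. So its stationary sets survive there, and the tree $U$ takes care
of~$A$.

A second simplification is that we handle the structure to be reflected through
its elementary diagram. The desired conclusion then becomes one $\Sigma_1$
statement about the generic subset of $\omega_1$ and a subset of $A$, in the
style of the axioms $A$-$\BMM^{*,++}$ of \cite{AS}. The quotient structures and
the Tarski--Vaught argument of \cite[Section 4]{SY} are no longer needed.

Besides the basic analysis of $\Pmax$, the deepest result we quote is Woodin's
theorem that $\HOD_S^{L[S,y]}$ has a Woodin cardinal for a cone of $y$. It is
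also used in \cite[Lemma 2.5]{SY}. The idea of putting trees into $S$ and
forcing over this model to get conditions that respect $A$ is Woodin's. In that
construction a measurable cardinal is turned into $\omega_1$, and no given
model has to be preserved. What we add is that closure under the cone value
lets one keep $\omega_1$ and stationarity fixed. The results we quote are
classical and are stated as Facts \ref{f:pmax}--\ref{f:iter}. From \cite{SY}
and \cite{Sch} the proof takes only definitions.

Section 2 fixes the definitions. Section 3 constructs the closure operator, and
Section 4 proves the Main Theorem from productivity. Section 5 proves the
Productivity Theorem; it is not needed for the theorem as stated in \cite{SY}.

\medskip
\noindent{\large\bf Notation.}
\begin{itemize}
\item $\R=\omega^\omega$. Relations on reals and integers count as sets of
reals. All forcing is set forcing.
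\item Trees are on $\omega^k\times\eta$ for an ordinal $\eta$, and $p[T]$ is
the projection of $T$. Whether such a tree has a branch is absolute between
transitive models of $\ZF$. Every relation of the form $p[T]$ can be
uniformized, by taking leftmost branches.
\item $\HC$ is the collection of sets with countable transitive closure. A real
$u$ \emph{codes} $z\in\HC$ if $\{(m,n)\mid u(\langle m,n\rangle)=0\}$ is a
well-founded extensional relation on $\omega$ whose collapse sends $0$ to $z$.
\item $\NS$ is the nonstationary ideal on $\omega_1$. An \emph{$\NS$-model} is
a transitive model of $\ZFC^-+{}$``$\omega_1$ exists''. As usual, $\ZFC^-$
includes Collection and the well-ordering principle.
\item $\Sigma_1$ always refers to the language with $\in$ and a predicate which
an $\NS$-model $M$ interprets as $\NS^M$. Since $\omega_1$ is the least ordinal
outside $\NS$, a $\Sigma_1$ formula may mention $\omega_1$. By Collection,
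$\Sigma_1$ is closed under bounded quantification.
\item $M\sqsubseteq N$ means that $M\subset N$ and $\NS^M=\NS^N\cap M$. In this
case $\Sigma_1$ statements pass from $M$ to $N$.
\end{itemize}

\section{Preliminaries}

\subsection{Universally Baire sets}

This subsection takes place in $\ZF$. The next notion comes from \cite{FMW}.

\begin{defn}
A pair of trees $(T,U)$ is \emph{$Z$-absolutely complementing} if
$\Col(\omega,Z)$ forces that $p[T]$ and $p[U]$ are complements of each other. A
set of reals $B$ is \emph{universally Baire} if for every set $Z$ there is such
a pair with $B=p[T]$.
\end{defn}

Let $\IP$ be a poset and $Z=\IP\cup\Pow(\IP)$. After forcing with
$\Col(\omega,Z)$, every condition of $\IP$ lies in a $V$-generic filter. By the
absoluteness of well-foundedness, a $Z$-absolutely complementing pair therefore
has complementary projections in every $\IP$-extension $V[K]$.

For $B\in\Gamma^\infty$ put $B^*=p[T]^{V[K]}$, where $(T,U)\in V$ is any pair
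with $B=p[T]^V$ whose projections are complementary in $V[K]$. The choice of
the pair does not matter: if $(T',U')$ is another one, then $p[T]\cap p[U']$ is
empty in $V$ and hence in $V[K]$. Note that $B^*\cap V=B$.

\begin{defn}\label{def:prod}
$\Gamma^\infty$ is \emph{productive} if for every universally Baire relation
$B$ the projection $\exists^\R B$ is universally Baire, and
$(\exists^\R B)^*=\exists^\R(B^*)$ in every generic extension.
\end{defn}

The following lemma is standard.

\begin{lem}\label{l:abs}
Let $\psi(\vec x)$ be a formula of second order arithmetic with predicates for
$B_1,\dots,B_n\in\Gamma^\infty$, and let $E$ be the set it defines. Assume that
$\psi$ has no quantifiers over reals, or that $\Gamma^\infty$ is productive.
Then $E\in\Gamma^\infty$, and in every generic extension $V[K]$ the formula
$\psi$ defines $E^*$ from $B_1^*,\dots,B_n^*$.

In particular, $\psi(\vec x)$ for $\vec x\in V$ and $\forall\vec x\,\psi$ are
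absolute between $V$ and $V[K]$, when $B_i$ is read as $B_i^*$ in $V[K]$.
\end{lem}

\begin{proof}
We use induction on $\psi$. An atomic formula defines a clopen set or a
continuous preimage of some $B_i$, and trees can be pulled back along
continuous maps. For negation, exchange the two trees. For conjunctions and
number quantifiers, use the usual trees for the union and the intersection of a
sequence of projections. These constructions need no choice and have the
intended projections in all outer models, so they turn complementing pairs into
complementing pairs. The step for a quantifier over reals is Definition
\ref{def:prod}.

The last sentence of the lemma holds because $E^*\cap V=E$ and because
$(\R^k)^*$ is the $\R^k$ of $V[K]$.
\end{proof}

\subsection{$\MM^{*,++}$}

We recall the definitions from \cite{Sch} and \cite{SY}. They are made in
$\ZFC$.

\begin{defn}
A function $\Phi\colon\HC\to\HC$ is \emph{strongly universally Baire} if there
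is $f\colon\R\to\R$ with universally Baire graph such that
\begin{enumerate}
\item $f$ \emph{induces} $\Phi$, that is, $f(u)$ codes $\Phi(z)$ whenever $u$
codes $z$, and
\item in every generic extension, $f^*$ is a total function on the reals which
sends codes of the same set to codes of the same set.
\end{enumerate}
For a set $z$ in a generic extension $V[g]$, one lets $\Phi^g(z)$ be the set
coded by $f^*(u)$, where $u$ is any code of $z$ in a further collapse
extension. A transitive set $\fA\in V[g]$ is \emph{$\Phi$-closed} if it
contains $\Phi^g(z)$ and $\Phi^g{\restriction}z$ for all $z\in\fA$.
\end{defn}

By a \emph{structure} we mean $\cM=(M,\in,(R_i\colon i<\omega_1))$, where $M$
is a transitive set and each $R_i$ is a finitary relation on $M$. Its size is
$|M|$.

\begin{defn}
Let $\cM$ be a structure, let $\varphi$ be $\Sigma_1$, and put
$\theta=\aleph_1+|\mathrm{TC}(\{\cM\})|$. The statement $\varphi(\cM)$ is
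\emph{honestly consistent} if, for each strongly universally Baire $\Phi$, the
poset $\Col(\omega,2^\theta)$ forces that there is a $\Phi$-closed $\NS$-model
$\fA$ with
\[ H_{\theta^+}^V\in\fA,\qquad \NS^{\fA}\cap V=\NS^V,\qquad
\fA\models\varphi(\cM). \]
\end{defn}

\begin{defn}
$\MMc$ asserts the following for all structures $\cM$ of size at most
$\mathfrak{c}$ and all $\Sigma_1$ formulae $\varphi$. If $\varphi(\cM)$ is
honestly consistent, then $\varphi(\cN)$ holds for some structure $\cN$ of size
at most $\aleph_1$ which embeds elementarily into $\cM$.
\end{defn}

For uncountable $\cM$ one may equivalently ask that $\cN$ have size exactly
$\aleph_1$. Indeed, the $\Sigma_1$ statement that $\omega_1$ injects into $M$
holds in $H_{\theta^+}$, so adding it to $\varphi$ preserves honest
consistency.

\begin{lem}\label{l:strong}
Suppose that $V\models\ZF$, that all sets of reals in $V$ are universally
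Baire, and that $\Gamma^\infty$ is productive in $V$. Let $W\models\ZFC$ be a
generic extension of $V$ with no new reals. Then every $\Phi\colon\HC\to\HC$ in
$V$ is strongly universally Baire in $W$. It has a witness $f\in V$, and $f^*$
is the same whether computed over $V$ or over $W$.
\end{lem}

\begin{proof}
By uniformization, some $f\in V$ induces $\Phi$. Let $\IP\in W$ be a poset. The
$\IP$-extensions of $W$ are extensions of $V$ by a fixed two-step iteration. So
$V$ contains a pair of trees for the graph of $f$ whose projections are
complementary in all of them. Hence $f$ is universally Baire in $W$, with the
same $f^*$. Totality and invariance on codes are projective statements about
$f$, so they hold of $f^*$ by Lemma \ref{l:abs}.
\end{proof}

\subsection{$\Pmax$}

Let $N$ be a transitive model of a large fragment of $\ZFC$, and let $I$ be an
amenable normal ideal on its $\omega_1$. An \emph{iteration} of $(N,\in,I)$
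takes generic ultrapowers by the images of $\Pow(\omega_1)/I$ at successor
steps and direct limits at limit steps. We call $(N,\in,I)$ \emph{iterable} if
all iterations of countable length, and hence all those of length $\omega_1$,
have well-founded models. Well-founded models are taken to be transitive.

A condition in $\Pmax$ is a tuple $(N,\in,I,a)$ such that $(N,\in,I)$ is
countable and iterable, $a\in\Pow(\omega_1)^N$, and $N$ satisfies
$\MA_{\aleph_1}$ and ``$\omega_1=\omega_1^{L[a,u]}$ for some real $u$''. It
lies below a condition $r$ if $r\in\HC^N$ and $N$ contains an iteration of $r$
of length $\omega_1^N$ whose last model has the form $(N',\in,I\cap N',a)$.

\begin{defn}
$\Iter(r,a)$ is the $\Sigma_1$ formula saying that $r\in\HC$ and that there is
an iteration of $r$ of length $\omega_1$, with transitive models, whose last
model has the form $(N',\in,\NS\cap N',a)$.
\end{defn}

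\begin{fact}[Woodin; {\cite[Chapters 4 and 9]{Wo}}, {\cite[Section 5]{Lar}}]
\label{f:pmax}
Assume $\ZF+\AD^+$. Let $G\subset\Pmax$ be $V$-generic, and let $A_G$ be the
union of the last coordinates of its members. Then $V[G]$ has no new reals, and
the following hold in $V[G]$.
\begin{enumerate}
\item Each $q\in G$ has a unique iteration
$j_q\colon q\to(N_q,\in,I_q,A_G)$ of length $\omega_1$, and
$I_q=\NS\cap N_q$.
\item Every subset of $\omega_1$, and hence every element of $H_{\omega_2}$, is
in the range of $j_q$ for some $q\in G$.
\item $\R$ and $\Pow(\omega_1)$ are well-orderable and have size $\aleph_2$.
\end{enumerate}
\end{fact}

The form of $V$ is irrelevant here, because a subset of $\omega_1$ in $V[G]$
has a name coded by a set of reals $B$ and so lies in $L(B,\R)[G]$. We record
two well-known consequences of the definitions and Fact \ref{f:pmax}.

\begin{lem}\label{l:it}
Let $r\in\Pmax$.
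\begin{enumerate}
\item Let $N$ be a countable transitive model of
$\ZFC+\MA_{\aleph_1}+\Iter(r,a)$ such that $(N,\in,\NS^N)$ is iterable. Then
$(N,\in,\NS^N,a)$ is a condition below $r$.
\item In the situation of Fact \ref{f:pmax}, $r\in G$ if and only if
$V[G]\models\Iter(r,A_G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The last model of the iteration of $r$ has the same $\omega_1$ as $N$, and
by elementarity it satisfies $\omega_1=\omega_1^{L[a,u]}$ for some real $u$.
Hence so does $N$. The remaining requirements are among the hypotheses.

(2) If $r\in G$, apply Fact \ref{f:pmax}(1). Conversely, $\Iter(r,A_G)$ is
witnessed by an enumeration of $\mathrm{TC}(\{r\})$ and an iteration. The pair
of these witnesses is in $H_{\omega_2}$, so it is in the range of $j_q$ for
some $q\in G$. Then $j_q(r)=r$. Since $I_q=\NS\cap N_q$, the preimages of the
witnesses show that $q<r$. Thus $r\in G$.
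\end{proof}

\section{Turing cones and iterable models}

Throughout this section we assume $\ZF+\AD^+$. For a set of ordinals $S$ and a
real $y$, let
\[ Q_{S,y}=\HOD_S^{L[S,y]}, \]
where $S$ is allowed as a parameter. This is an inner model of $\ZFC$
containing $S$. For fixed $S$, the model and its canonical well-order depend
only on the Turing degree of $y$. We need four more facts.

\begin{fact}[Martin, Solovay; see {\cite[Sections 27 and 28]{Kan}}]\label{f:ad}
Every Turing invariant set of reals contains a cone or is disjoint from one,
and the filter generated by the cones is countably complete. There is no
injection of $\omega_1$ into $\R$. The cardinal $\omega_1$ is measurable, and
so it is an inaccessible limit of inaccessible cardinals in every inner model
of $\ZFC$.
\end{fact}

\begin{fact}[Woodin; {\cite[Section 5]{KW}}]\label{f:hod}
For every set of ordinals $S$ there is a cone of reals $y$ such that
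$\omega_2^{L[S,y]}$ is a Woodin cardinal in $Q_{S,y}$.\footnote{The theorem is
proved from $\ZF+\DC+\AD$. This theory holds in $L(S,\R)$, since $\AD^+$
includes $\DC_\R$.}
\end{fact}

\begin{fact}\label{f:force}
The following are theorems of $\ZFC$. If $\delta$ is Woodin, then
$\Col(\omega_1,{<}\delta)$ forces that $\NS$ is precipitous
\cite[Theorem 2.61]{Wo}. If $\NS$ is precipitous, then it is precipitous in
every c.c.c.\ extension \cite{Kak,Mag}.
\end{fact}

\begin{fact}[{\cite[Lemma 3.10]{Wo}}, {\cite[Section 1]{Lar}}]\label{f:iter}
Let $P$ be an inner model of $\ZFC$ in which $\NS$ is precipitous. Then all
iterations of $(P,\in,\NS^P)$ of countable length have well-founded models.
\end{fact}

The first step is a familiar use of the cone filter.

\begin{lem}\label{l:cone}
For every set of ordinals $S$ and every $\alpha<\omega_1$ there is a countable
set $C(S,\alpha)$ such that $\Pow(\alpha)\cap Q_{S,y}=C(S,\alpha)$ for a cone
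of $y$.
\end{lem}

\begin{proof}
Let $(c^y_\xi\colon\xi<\lambda_y)$ list $\Pow(\alpha)\cap Q_{S,y}$ in the
canonical well-order. For each $\xi$ such that $\xi<\lambda_y$ on a cone, put
\[ c_\xi=\{\beta<\alpha\mid\beta\in c^y_\xi\text{ for a cone of }y\}. \]
Since $\alpha$ is countable, $c^y_\xi=c_\xi$ on a cone. Hence the sets $c_\xi$
are distinct, and by Fact \ref{f:ad} their indices form a countable ordinal
$\lambda$. As $c_\lambda$ is undefined, $\lambda_y\le\lambda$ on a cone.
Intersecting countably many cones, we get one on which $\lambda_y=\lambda$ and
$c^y_\xi=c_\xi$ for all $\xi<\lambda$.
\end{proof}

The next theorem does the work of the capturing mice of \cite{SY}.

\begin{thm}\label{t:ext}
Let $A=\R\setminus p[U]$ for a tree $U$. There is a function
$\Phi\colon\HC\to\HC$ with the following property. Suppose that $\fA$ is a
countable $\NS$-model closed under $\Phi$, that $\sigma$ is $\Sigma_1$, and
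that $\fA\models\sigma(z)$. Then there is a countable transitive model $N$ of
$\ZFC+\MA_{\aleph_1}$ such that
\begin{enumerate}
\item $z\in N$ and $N\models\sigma(z)$,
\item $(N,\in,\NS^N)$ is iterable, and
\item if $b\in N$ and $b\subset A$, then $j(b)\subset A$ for every iteration
$j$ of $(N,\in,\NS^N)$ of countable length.
\end{enumerate}
\end{thm}

\begin{proof}
For a set of ordinals $x$, let $U\oplus x$ be the set of ordinals that
represents $(U,x)$ by G\"odel pairing. Put
\[ \Phi((x,\alpha))=C(U\oplus x,\alpha) \]
if $x$ is a bounded subset of $\omega_1$ and $\alpha<\omega_1$. Let $\Phi$ take
the value $\emptyset$ elsewhere.

Let $\fA$, $\sigma$ and $z$ be given, and let $\alpha=\omega_1^{\fA}$. Inside
$\fA$ choose
\begin{itemize}
\item a transitive set $X$ containing $z$ and a witness for $\sigma(z)$,
\item a set $Y$ containing a surjection from $\omega$ onto each nonzero
$\beta<\alpha$ and, for each $s\in X\cap\NS^{\fA}$, a club in $\alpha$ disjoint
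from $s$, and
\item a set of ordinals $x$ that represents an isomorphic copy of the
membership relation on $\mathrm{TC}(\{(X,Y)\})$.
\end{itemize}
Let $S=U\oplus x$, take $y$ in the cones given by Fact \ref{f:hod} and Lemma
\ref{l:cone}, and let $Q=Q_{S,y}$. Then $U,X,Y\in Q$, the countable ordinal
$\delta=\omega_2^{L[S,y]}$ is Woodin in $Q$, and
\begin{equation}\label{e:key}
\Pow(\alpha)\cap Q=\Phi((x,\alpha))\subset\fA.
\end{equation}

We check that
\begin{equation}\label{e:agree}
\omega_1^Q=\alpha\quad\text{and}\quad\NS^Q\cap X=\NS^{\fA}\cap X.
\end{equation}
Since $Y\in Q$, all $\beta<\alpha$ are countable in $Q$. If $\alpha$ were
countable in $Q$, then by \eqref{e:key} $\fA$ would contain a well-order of
$\omega$ of type $\alpha$, which is impossible. So $\omega_1^Q=\alpha$. A set
in $X\cap\NS^{\fA}$ is disjoint from a club in $Y$, and that club is in $Q$. A
set in $X\cap\NS^Q$ is disjoint from a club in $Q$, and that club is in $\fA$
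by \eqref{e:key}. This proves \eqref{e:agree}.

By Fact \ref{f:ad}, there is $\kappa<\omega_1$ above $\delta$ and the rank of
$X$ which is inaccessible in $Q$, and $V_\kappa^Q$ is countable. In $Q$,
consider $\Col(\omega_1,{<}\delta)$ followed by the usual c.c.c.\ poset of size
$\delta$ for $\MA_{\aleph_1}$. This forcing belongs to $V_\kappa^Q$, so there
is a $Q$-generic filter $k\in V$ for it. Let
\[ P=Q[k]\quad\text{and}\quad N=V_\kappa^P. \]
Then $N$ is a countable model of $\ZFC+\MA_{\aleph_1}$ containing $X$. The
forcing is proper in $Q$, so \eqref{e:agree} gives
$\NS^N\cap X=\NS^{\fA}\cap X$. Hence $N$ and $\fA$ agree on bounded formulae
with parameters from $X$, and (1) follows.

The model $N$ contains all subsets of $\Pow(\alpha)^P$ that are in $P$, and all
functions from $\alpha$ to $N$ that are in $P$. By induction on the length,
every countable iteration $j$ of $(N,\in,\NS^N)$ is therefore the restriction
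of an iteration $j^+\colon P\to P'$ by the same generic filters. By Facts
\ref{f:force} and \ref{f:iter}, $P'$ is well-founded. This gives (2).

For (3), let $b\in N$ be a subset of $A$, and let $u\in j(b)$. We have
$P\models b\cap p[U]=\emptyset$. Hence $u\notin p[j^+(U)]$ holds in $P'$, and
by absoluteness it holds in $V$. A branch $(u,t)$ of $U$ would give the branch
$(u,j^+\circ t)$ of $j^+(U)$. So $u\notin p[U]$, that is, $u\in A$.
\end{proof}

\section{$\MMc$ in $\Pmax$ extensions}

Let $V=L^F(\Gamma,\R)$, $G$ and $H$ be as in the Main Theorem, and let
$W=V[G][H]$. We use that $\Gamma^\infty$ is productive in $V$. This is a
hypothesis in \cite{SY}, and it follows from Theorem \ref{t:prod} below.

We begin with the axiom of choice. The argument is the standard one, as in
\cite[Theorem 9.35]{Wo} and \cite[Section 3]{LS}. We include it because of the
extra predicate $F$.

\begin{lem}\label{l:choice}
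$W\models\ZFC$, and every subset of $\omega_2^{V[G]}$ in $W$ belongs to $V[G]$.
\end{lem}

\begin{proof}
Cardinals are those of $V[G]$, and $\Theta$ means $\Theta^V$. The poset
$\IQ=\Add(\omega_3,1)$ consists of the binary sequences in $V[G]$ of length
less than $\omega_3$.

By density, every subset of $\omega_2$ in $V[G]$ occurs as a block of
$\bigcup H$. Since $|\R|=\aleph_2$, it follows that $\Gamma$ is well-orderable
in $W$. Every nonempty set in $L^F(\Gamma,\R)$ is a surjective image of
$\eta\times\Gamma$ for some ordinal $\eta$, and every set in $W$ is a
surjective image of a subset of a set in $V$. So $W\models\ZFC$.

For the second assertion, work in $V[G]$. Consider a name for a function from
$\R$ to $\Theta$. In $V$ its possible values form a surjective image of a
subset of $\Pmax\times\R$, so they are bounded in $\Theta$ by regularity. Thus
$\mathrm{cf}(\Theta)>\omega_2$. Every ordinal below $\Theta$ has size at most
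$|\R|$, so $\Theta=\omega_3$. In particular, the union of a descending sequence
in $\IQ$ of length at most $\omega_2$ is a condition. By Fact \ref{f:pmax}(3),
$\omega_2$ is regular and $|{}^{<\omega_2}\omega_2|=\aleph_2$.

A condition in $\IQ$ is coded by a set of reals, and a set of reals has a
$\Pmax$-name coded by a member of $\Gamma$. This gives a surjection from
$\Gamma$ onto $\IQ$. For $\xi<\Theta$, let $\IQ_\xi$ be the image of the sets
of Wadge rank less than $\xi$. These sets are continuous preimages of a single
set, so $|\IQ_\xi|\le\aleph_2$. Moreover $\IQ=\bigcup_{\xi<\Theta}\IQ_\xi$.

Let $s\in\IQ$, and let $(D_i\colon i<\omega_2)$ be dense open subsets of $\IQ$.
By the preceding counts, for each $\xi<\Theta$ there is a least $h(\xi)<\Theta$
such that every descending sequence in $\IQ_\xi$ of length less than $\omega_2$
has, for every $i$, a lower bound in $D_i\cap\IQ_{h(\xi)}$. Take $\xi<\Theta$
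of cofinality $\omega_2$, closed under $h$, with $s\in\IQ_\xi$. Every sequence
in $\IQ_\xi$ of length less than $\omega_2$ lies in $\IQ_\zeta$ for some
$\zeta<\xi$. Using one well-order of $\IQ_\xi$, we can therefore choose
recursively a descending sequence of conditions $s_i\in D_i\cap\IQ_\xi$ below
$s$. Its union lies in every $D_i$. Hence $\IQ$ adds no subsets of $\omega_2$.
\end{proof}

It follows that $W$ and $V[G]$ have the same $H_{\omega_2}$, the same $\NS$ and
the same subsets of $\HC$, and that $\HC^W=\HC^V$.

\begin{thm}
$W\models\MMc$.
\end{thm}

\begin{proof}
We write the symbol for an $n$-ary relation $R_i$ as the pair $(i,n)$, so that
formulae in the language of a structure belong to $\HC$. For a structure $\cN$
and an injection $e$ of its universe into $\R$, let
\[ \Diag(\cN,e)=\{(\psi,\langle e(m_1),\dots,e(m_n)\rangle)\mid
\cN\models\psi(m_1,\dots,m_n)\}\subset\HC. \]
If $\Diag(\cN,e')\subset\Diag(\cM,e)$, then the two structures have the same
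language, $\ran(e')\subset\ran(e)$, and $e^{-1}\circ e'\colon\cN\to\cM$ is
elementary.

In $W$, let $\cM$ be a structure of size at most $\mathfrak{c}$, and let
$\varphi$ be a $\Sigma_1$ formula such that $\varphi(\cM)$ is honestly
consistent. Fix an injection $e$ of the universe of $\cM$ into $\R$, and let
$D=\Diag(\cM,e)$. By Lemma \ref{l:choice}, $D=\dot D^G$ for a $\Pmax$-name
$\dot D$. In $V$, define
\[ A=\{u\in\R\mid u\text{ codes a pair }(r,d)\in\Pmax\times\HC
\text{ such that }r\Vdash\check d\in\dot D\}. \]
Since $A$ is universally Baire, its complement is the projection of a tree. Let
$\Phi\in V$ be given by Theorem \ref{t:ext}, and let $f\in V$ be given for
$\Phi$ by Lemma \ref{l:strong}.

Let $\chi(a,b)$ say that there are a structure $\cN$ and an injection $e'$ of
its universe into the reals such that
\begin{itemize}
\item[(i)] $\varphi(\cN)$, and
\item[(ii)] for every $d\in\Diag(\cN,e')$, some $u\in b$ codes a pair $(r,d)$
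with $\Iter(r,a)$.
\end{itemize}
Both clauses are $\Sigma_1$, and so is $\chi$. In $V$, call a condition
\emph{good} if it has the form $(N,\in,\NS^N,a)$ and there is $b\in N$ such
that $N\models\ZFC+\chi(a,b)$ and $j(b)\subset A$ for all countable iterations
$j$ of the condition.

\medskip
\noindent{\bf Claim.} Every $p\in G$ has a good extension.

\smallskip
\noindent{\bf Proof.} Work in $W$, and let
$\theta=\aleph_1+|\mathrm{TC}(\{\cM\})|$. For each $d\in D$, choose $r\in G$
forcing $\check d\in\dot D$ and a code of $(r,d)$. Let $b_0\subset A$ be the
set of these codes. Since $|D|\le\theta$, the sets $\cM$, $e$, $A_G$ and $b_0$
belong to $H_{\theta^+}$. By Lemma \ref{l:it}(2), $H_{\theta^+}$ satisfies
$\Iter(p,A_G)$, as well as clause (ii) for $(\cN,e',a,b)=(\cM,e,A_G,b_0)$.

As $\Phi$ is strongly universally Baire in $W$, honest consistency gives a
$\Phi$-closed $\NS$-model $\fA_0$ in a generic extension of $W$ such that
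$H_{\theta^+}^W\sqsubseteq\fA_0$ and $\fA_0\models\varphi(\cM)$. Hence
\[ \fA_0\models\Iter(p,A_G)\wedge\chi(A_G,b_0). \]
Collapse $\fA_0$ to be countable. We are now in a generic extension $V[K]$ of
$V$. Consider the statement:
\begin{quote}
there are a countable $\NS$-model $\fA$ containing $p$ and sets $a,b\in\fA$
such that $f$ sends codes of elements of $\fA$ to codes of elements of $\fA$,
$b\subset A$, and $\fA\models\Iter(p,a)\wedge\chi(a,b)$.
\end{quote}
It is projective in $f$, $A$ and a code of $p$. In $V[K]$ it holds of $f^*$ and
$A^*$, as witnessed by $\fA_0$, $A_G$ and $b_0$. By Lemma \ref{l:abs} it holds
in $V$.

Fix witnesses $\fA,a,b\in V$. Then $\fA$ is closed under $\Phi$. Apply Theorem
\ref{t:ext} to $z=(p,a,b)$ and the formula $\Iter(p,a)\wedge\chi(a,b)$, and let
$N$ be the resulting model. By Lemma \ref{l:it}(1), $(N,\in,\NS^N,a)$ is a
condition below $p$, and $b$ shows that it is good.
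\hfill{\bf (Q.E.D. Claim.)}

\medskip
The conditions which are good or have no good extension form a dense set in
$V$. By the Claim, $G$ therefore contains a good condition $q$, with a witness
$b$. By Fact \ref{f:pmax}(1) and elementarity,
\[ N_q\sqsubseteq W\quad\text{and}\quad N_q\models\chi(A_G,j_q(b)). \]
Each real in $j_q(b)$ enters the image of $b$ at a countable stage of the
iteration, and the countable initial segments of the iteration are in $V$. So
$j_q(b)\subset A$.

Let $\cN,e'\in N_q$ witness $\chi(A_G,j_q(b))$. Then $\cN$ has size at most
$|N_q|=\aleph_1$, and (i) and (ii) hold in $W$. Given $d\in\Diag(\cN,e')$, take
$u\in j_q(b)$ coding a pair $(r,d)$ with $\Iter(r,A_G)$. Since $u\in A$, we
have $r\in\Pmax$ and $r\Vdash\check d\in\dot D$. By Lemma \ref{l:it}(2),
$r\in G$, and so $d\in D$. Thus
\[ \Diag(\cN,e')\subset\Diag(\cM,e). \]
Hence $\cN$ embeds elementarily into $\cM$, and $\varphi(\cN)$ holds by (i).
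\end{proof}

\section{Productivity in the ground model}

It remains to prove the Productivity Theorem. The device of replacing a
uniformizing function by the relation that lists its digits appears in
\cite[Lemma 5.4]{SY}, where it is credited to Sargsyan \cite{Sar}. There it is
combined with $\DC$ and with productivity in a larger model. Neither is needed.

\begin{thm}\label{t:prod}
Assume $\ZF$. If all sets of reals are universally Baire, then $\Gamma^\infty$
is productive.
\end{thm}

\begin{proof}
Let $B\subset\R^k\times\R$ and $E=\exists^\R B$. Since $B$ is the projection of
a tree, there is $f\colon\R^k\to\R$ such that $B(x,f(x))$ for all $x\in E$. Put
\[ C=\{(x,m,n)\mid f(x)(m)=n\}. \]
The sets $B$, $E$ and $C$ are universally Baire, and the following hold for all
$x$ and $y$:
\begin{enumerate}
\item $B(x,y)\rightarrow E(x)$,
\item $\forall m\,\exists n\ C(x,m,n)$,
\item $\bigl(E(x)\wedge\forall m\ C(x,m,y(m))\bigr)\rightarrow B(x,y)$.
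\end{enumerate}
These formulae have no quantifiers over reals. By Lemma \ref{l:abs}, they hold
of $B^*$, $E^*$ and $C^*$ for all $x$ and $y$ in any generic extension. Work in
such an extension. By (1), $\exists^\R(B^*)\subset E^*$. Conversely, let
$x\in E^*$. By (2) we can define a real $y$ by letting $y(m)$ be the least $n$
with $C^*(x,m,n)$. By (3), $B^*(x,y)$ holds.
\end{proof}

This completes the proof of the Main Theorem. The existence of a model
satisfying its hypotheses is a separate result, \cite[Main Theorem 2]{SY},
which builds on \cite{GS} and \cite{LSW} and which we do not reprove. Theorem
\ref{t:prod} shows that the productivity clause of that result follows from its
first clause.

\end{document}
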